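\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\DD{\mathcal{D}}
\newcommand\TT{\mathcal{T}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The infinite derivatives of general self-affine functions: crossing measures and drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allaart characterized the points at which Okamoto's functions have an infinite derivative, and found the Hausdorff dimension of this set using unique $\beta$-expansions. We treat self-affine functions with arbitrary horizontal ratios, vertical ratios and shears. In the absence of shears we give an explicit pointwise characterization. We then determine the Hausdorff dimension for all self-affine functions outside an explicit degenerate family, and show by examples that this family must be excluded. The dimension is continuous on an open dense set of parameters. It is not continuous everywhere: an arbitrarily small shear of one of Okamoto's functions raises it from less than $\log_3 2$ to $1$.

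\bigskip
{\it AMS 2020 subject classification}: 26A27, 28A80 (primary), 28A78, 37C45, 11A63 (secondary)

\bigskip
{\it Key words and phrases}: Self-affine function; fractal interpolation; Okamoto's function; infinite derivative; Hausdorff dimension; horseshoe.
\end{abstract}

\section{Introduction}

In 1986, M. Barnsley \cite{Barnsley} introduced the following class of functions. Fix $m\geq2$ and nodes $0=t_0<\dots<t_m=1$, and put $l_i:=t_i-t_{i-1}$ and $S_i(t):=t_{i-1}+l_it$. Given values $f(t_0),\dots,f(t_m)$ and numbers $d_1,\dots,d_m\in(-1,1)$, exactly one continuous function $f:[0,1]\to\RR$ takes these values and satisfies
\begin{equation*}
f(S_i(t))=d_if(t)+c_il_it+b_i,\qquad t\in[0,1],\quad i=1,\dots,m,
\end{equation*}
for suitable constants $b_i,c_i$. We call such a function {\em self-affine}. It depends continuously, in the supremum norm, on the parameters $t_i$, $f(t_i)$ and $d_i$. Examples are the Riesz--Nagy singular functions, Takagi's function, and Okamoto's functions $F_a$ \cite{Okamoto}. The last of these have $m=3$, $l_i=1/3$, $c_i=0$, $(d_1,d_2,d_3)=(a,1-2a,a)$, $F_a(0)=0$ and $F_a(1)=1$.

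Finite derivatives and H\"older exponents have been studied for the whole class by Dubuc \cite{Dubuc} and Allaart \cite{A-Holder}. By contrast, the set
\begin{equation*}
\DD_\infty(f):=\{x\in(0,1): f'(x)=\pm\infty\}
\end{equation*}
appears to have been understood only for special families. Allaart \cite{A-Okamoto} characterized $\DD_\infty(F_a)$ in terms of ternary digits. He deduced that for $a>1/2$ its Hausdorff dimension is the entropy of the unique expansions in base $1/a$, divided by $\log3$, and that the set is empty for $a\geq(\sqrt5-1)/2$. In \cite{A-two} he extended this to symmetric zigzags with $2N+1$ pieces of equal width, and in \cite{ADKOZ} the dimension was obtained for the derivatives of $F_a$ with respect to $a$. These dimension formulas rest on the theory of unique expansions, in particular on the continuity of their entropy \cite{KKL,AKong}. (See \cite{LSZ} for continuity with two bases.)

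The aim of this article is to remove the restrictions on the number, widths, heights and shears of the pieces. Theorem \ref{thm:pointwise} extends Allaart's characterization to every self-affine function without shears. Our main result, Theorem \ref{thm:main}, expresses $\dim_H\DD_\infty(f)$ through two numbers. The first, $s_+$, measures the points at which a line crosses the graph from one side to the other, and takes over the role of the unique expansions. The second, $s_0$, is an explicit digit frequency dimension. It enters when the shears can add up, scale after scale, to an infinite slope. We call this effect {\em drift}. It does not occur for Okamoto's functions, but it can dominate after an arbitrarily small perturbation.

The theorem leaves out one degenerate family, for which we obtain only bounds. In the final section we show that both of our formulas can fail there, and that $\DD_\infty(f)$ can then have positive dimension without carrying any invariant measure.

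Several other special cases were known. Eidswick \cite{Eidswick} characterized the infinite derivatives of the Cantor function, and Jordan et al.\ \cite{JKPS} found the dimension for increasing conjugacies of expanding maps. The infinite derivatives of Takagi's function were described by Allaart and Kawamura \cite{AK} and Kr\"uppel \cite{Kruppel}, and those of Delange's functions by Zhu \cite{Zhu}. For the functions of Takagi and Delange the dimension is $1$; Corollary \ref{cor:explicit} identifies all self-affine functions with this property.

Finally, the proofs adapt some classical ideas from dynamics. These are Katok's construction of horseshoes from returns to a Pesin set \cite{Katok}, Bowen's bound for the entropy of a set in terms of limit measures \cite{Bowen}, and Hofbauer's device of recording how long an orbit has followed a critical one \cite{Hofbauer}. The slope $\Theta$ defined below is the strong stable direction used by Ledrappier \cite{Ledrappier} in the study of graphs.

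\section{Notation and main results}\label{sec:results}

Let $A:=\{i:d_i\neq0\}$. We assume throughout that $A\neq\emptyset$ and that $f$ is not affine. Put
\begin{equation*}
Q(x,y):=\frac{f(y)-f(x)}{y-x},\qquad \rho_i:=\frac{d_i}{l_i},\qquad g_i(\theta):=\rho_i\theta+c_i,
\end{equation*}
and $f_\theta(t):=f(t)-\theta t$. For a word $w=i_1\dots i_n$, let $S_w:=S_{i_1}\circ\dots\circ S_{i_n}$ and $g_w:=g_{i_1}\circ\dots\circ g_{i_n}$, and let $l_w,d_w,\rho_w$ be the corresponding products. The functional equation gives
\begin{equation}
Q(S_wx,S_wy)=g_w(Q(x,y)),\qquad f_{g_w(\theta)}\circ S_w=d_wf_\theta+\mbox{const}.
\label{eq:scaling}
\end{equation}
Let $I_w:=S_w([0,1])$, and let $\TT$ be the countable set of endpoints of these intervals. For a one-sided or two-sided sequence $\omega$ of digits, write $\omega|n:=\omega_1\dots\omega_n$, and let $\pi(\omega)$ be the point common to all $I_{\omega|n}$. The shift is denoted by $\sigma$. When $x=\pi(\omega)$ we put $x_n:=\pi(\sigma^n\omega)$.

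We call $f$ {\em shear-free} if the maps $g_i$, $i\in A$, have a common fixed point, and {\em sheared} otherwise. If $f$ is shear-free, subtracting a linear function makes $c_i=0$ for all $i\in A$. Should $f(0)=f(1)$ after this, $\DD_\infty(f)$ is empty; see \eqref{eq:chord} below. Otherwise we can also arrange that $f(0)=0$ and $f(1)=1$, and we then call $f$ {\em normalized}. For normalized $f$, define
\begin{equation*}
L_i:=\max_{[0,t_{i-1}]}f,\qquad R_i:=\min_{[t_i,1]}f,
\end{equation*}
\begin{align*}
\alpha_i&:=\begin{cases}
1&\mbox{if $f(t)=R_i$ for some $t>t_i$},\\
1-\log l_1/\log d_1&\mbox{if not, and $i+1\in A$, $0<d_1<l_1$},\\
0&\mbox{otherwise},\end{cases}\\
\beta_i&:=\begin{cases}
1&\mbox{if $f(t)=L_i$ for some $t<t_{i-1}$},\\
1-\log l_m/\log d_m&\mbox{if not, and $i-1\in A$, $0<d_m<l_m$},\\
0&\mbox{otherwise}.\end{cases}
\end{align*}

\begin{theorem}\label{thm:pointwise}
Let $f$ be shear-free and normalized.
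\begin{enumerate}[(i)]
\item Let $x=\pi(\omega)\notin\TT$, and write $i=\omega_{n+1}$. Then $f'(x)=\pm\infty$ if and only if $L_i<f(x_n)<R_i$ for all large $n$ and
\begin{equation}
|\rho_{\omega|n}|\,\min\left\{\big(R_i-f(x_n)\big)^{\alpha_i},\ \big(f(x_n)-L_i\big)^{\beta_i}\right\}\to\infty.
\label{eq:criterion}
\end{equation}
The sign of $f'(x)$ is then the eventual sign of $\rho_{\omega|n}$.
\item Let $x=S_w(t_i)$ with $0<i<m$. Then $f'(x)=\pm\infty$ if and only if $d_w\neq0$, $d_id_{i+1}>0$, $\rho_1>1$, $\rho_m>1$, and $0<f<1$ on $(0,1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition is explicit in the digits, since for $\omega\in A^\NN$,
\begin{equation*}
f(x_n)=\sum_{k\geq1}d_{\omega_{n+1}}\cdots d_{\omega_{n+k-1}}f(t_{\omega_{n+k}-1}).
\end{equation*}
For $F_a$ with $a\geq1/2$ we have $L_2\geq R_2$, which eventually excludes the middle digit. When $\omega_{n+1}=1$ we have $\alpha_1=1$, $\beta_1=0$ and
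\begin{equation*}
R_1-F_a(x_n)=(1-a)\Big(1-\sum_{k\geq1}a^k\mathbf 1_{\{\omega_{n+1+k}=3\}}\Big).
\end{equation*}
This and its mirror image are the expressions in the main theorem of \cite{A-Okamoto}.
\end{remark}

We now turn to general $f$. For a shift-invariant probability measure $\mu$ on $A^\NN$ or $A^\ZZ$, let $h(\mu)$ be its entropy, and put
\begin{equation*}
\lambda(\mu):=-\int\log l_{\omega_1}\,d\mu,\qquad \chi(\mu):=\int\log|\rho_{\omega_1}|\,d\mu.
\end{equation*}
Say that the slope $\theta$ {\em crosses at $x$} if $Q(x,y)\geq\theta$ for all $y\neq x$, or $Q(x,y)\leq\theta$ for all $y\neq x$. If $\mu$ is ergodic on $A^\ZZ$ and $\chi(\mu)>0$, the series
\begin{equation*}
\Theta(\omega):=-\sum_{k=0}^\infty\frac{c_{\omega_{-k}}}{\rho_{\omega_{-k}}\cdots\rho_{\omega_0}}
\end{equation*}
converges almost everywhere, and $\Theta(\sigma\omega)=g_{\omega_1}^{-1}(\Theta(\omega))$. We call such a $\mu$ a {\em crossing measure} if $\Theta(\omega)$ crosses at $\pi(\omega)$ for almost every $\omega$. Define
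\begin{align*}
s_+&:=\sup\{h(\mu)/\lambda(\mu):\mu\mbox{ is a crossing measure}\},\\
s_0&:=\max\left\{\frac{\sum p_i\log p_i}{\sum p_i\log l_i}:\ \sum p_i\log|\rho_i|=0\right\},
\end{align*}
where $(p_i)$ ranges over the probability vectors on $A$. An empty supremum or maximum is $0$. Neither number changes when $f$ is normalized.

A digit $i$ is {\em neutral} if $|\rho_i|=1$. We say that $f$ has {\em drift} if at least one of the following holds:
\begin{enumerate}
\item[(D1)] $f$ is sheared and $\min_{i\in A}|\rho_i|<1<\max_{i\in A}|\rho_i|$;
\item[(D2)] there are neutral digits, and their maps $g_i$ have no common fixed point.
\end{enumerate}
We call $f$ {\em exceptional} if it is sheared, has no drift, and satisfies $|\rho_i|\geq1$ for all $i\in A$, with equality for at least two digits. In particular, this requires two neutral digits whose maps share a fixed point.

\begin{theorem}\label{thm:main}
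Let $f$ be self-affine.
\begin{enumerate}[(i)]
\item In all cases, $s_+\leq\dim_H\DD_\infty(f)\leq\max\{s_0,s_+\}$.
\item If $f$ has drift, then $\dim_H\DD_\infty(f)=\max\{s_0,s_+\}$.
\item If $f$ has no drift and is not exceptional, then $\dim_H\DD_\infty(f)=s_+$. This includes every shear-free $f$.
\end{enumerate}
In cases (ii) and (iii), $\dim_H\DD_\infty(f)$ is the supremum of the dimensions of the self-similar sets $\pi(W^\NN)\subset\DD_\infty(f)$, where $W$ is a finite set of words.
\end{theorem}

If $|\rho_i|>1$ for all $i\in A$, then $\Theta$ is continuous and the crossing measures are the ergodic measures of a subshift. For equally spaced nodes, $s_+$ is then the topological entropy of this subshift divided by $\log m$, in direct analogy with the formula of \cite{A-Okamoto}.

\begin{corollary}\label{cor:explicit}
Suppose $d_i\neq0$ for all $i$.
\begin{enumerate}[(i)]
\item If $f$ has drift and $\sum l_i\log|\rho_i|\leq0$, then $\dim_H\DD_\infty(f)=s_0$.
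\item $\dim_H\DD_\infty(f)=1$ if and only if $f$ has drift and $\sum l_i\log|\rho_i|=0$.
\item If $|\rho_i|>1$ for all $i$, then $\DD_\infty(f)$ has the same dimension as the set of points of increase or decrease of $f$, that is, of points $x$ such that $Q(x,\cdot)\geq0$ near $x$ or $Q(x,\cdot)\leq0$ near $x$.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{thm:continuity}
For fixed $m$, the restriction of $f\mapsto\dim_H\DD_\infty(f)$ to each of the following sets of parameters is continuous:
\begin{enumerate}[(i)]
\item the open dense set where $f$ is sheared and $|\rho_i|\notin\{0,1\}$ for all $i$;
\item the set where $f$ is shear-free and $\rho_i\notin[0,1]$ for all $i$.
\end{enumerate}
\end{theorem}

Part (ii) contains the continuity statements of \cite{A-Okamoto,A-two} for non-monotone functions. The dimension is not continuous on the union of the two sets.

\begin{example}
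Let $1/2<a<2/3$ and $\eps\neq0$. Let $f$ have the same parameters as $F_a$, except that $f(1/3)=a+\eps$. Then $g_1(\theta)=3a\theta+3\eps$ and $g_3(\theta)=3a\theta$, so (D1) holds, and
\begin{equation*}
s_0=-\phi\log_3\phi-(1-\phi)\log_3\frac{1-\phi}{2}>0,\qquad \phi:=\frac{\log(3a)}{\log a-\log(2a-1)}.
\end{equation*}
Thus $\DD_\infty(f)$ has positive dimension even for $(\sqrt5-1)/2\leq a<2/3$, when $\DD_\infty(F_a)$ is empty. Let $a_0\approx.5592$ solve $27a^2(2a-1)=1$. For $a\leq a_0$ the dimension is exactly $s_0$, whatever the value of $\eps\neq0$. At $a=a_0$ it is $1$, whereas $\dim_H\DD_\infty(F_{a_0})<\log_32$ by \cite{A-Okamoto}.
\end{example}

Our last result shows that the exclusion in Theorem \ref{thm:main} is needed.

\begin{proposition}\label{prop:exceptional}
There is an exceptional $f$ with $s_+=0$ and $\dim_H\DD_\infty(f)=s_0=\log_{10}2$, for which $\pi^{-1}(\DD_\infty(f))$ is null for every shift-invariant probability measure. There is also an exceptional $f$ with $s_0=\log_{10}2$ and $\DD_\infty(f)=\emptyset$.
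\end{proposition}

The rest of the article is arranged as follows. Section \ref{sec:pointwise} proves Theorem \ref{thm:pointwise}. The lower bounds $s_+$ and $s_0$ are obtained in Sections \ref{sec:crossing} and \ref{sec:drift}. Section \ref{sec:size} contains the upper bounds and the proofs of Theorem \ref{thm:main}, Theorem \ref{thm:continuity} and Corollary \ref{cor:explicit}. Proposition \ref{prop:exceptional} is proved in Section \ref{sec:exceptional}.

We use standard facts about entropy from \cite{Walters}. We also use Moran's formula \cite[Theorem 9.3]{Falconer} in the following form: if $W$ is finite and prefix-free and $\sum_{w\in W}l_w^s>1$, then $\dim_H\pi(W^\NN)>s$.

\section{Points of infinite derivative}\label{sec:pointwise}

We begin with two observations. First, $f$ is affine on $I_w$ when $d_w=0$, and the chord of $f$ over $I_w$ has slope $g_w(Q(0,1))$. Hence
\begin{equation}
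x=\pi(\omega)\in\DD_\infty(f)\quad\Longrightarrow\quad \omega\in A^\NN\ \mbox{ and }\ g_{\omega|n}(Q(0,1))\to f'(x).
\label{eq:chord}
\end{equation}
Second, the compact sets $E_w:=[0,1]\setminus S_w((0,1))$ satisfy
\begin{equation}
E_{\omega|n}=\bigcup_{0\leq k<n}S_{\omega|k}(E_{\omega_{k+1}}).
\label{eq:layers}
\end{equation}
For $z\in[0,1]\setminus E_w$, let $J(z,w)$ be the smallest interval containing $\{Q(z,y):y\in E_w\}$.

\begin{lemma}\label{lem:criterion}
Let $x=\pi(w_1w_2\dots)\notin\TT$, where the $w_k$ are nonempty words, and put $z_k:=\pi(w_{k+1}w_{k+2}\dots)$. Then $x\in\DD_\infty(f)$ if and only if the distance from $0$ to the interval $J_k:=g_{w_1\dots w_k}(J(z_k,w_{k+1}))$ tends to infinity.
\end{lemma}

\begin{proof}
By \eqref{eq:scaling}, $J_k$ is the convex hull of the values of $Q(x,\cdot)$ on $I_{w_1\dots w_k}\cap E_{w_1\dots w_{k+1}}$. These compact sets shrink to $x$, and their union is $[0,1]\setminus\{x\}$. Consecutive ones intersect, so $J_k\cap J_{k+1}\neq\emptyset$. Thus, if the distance tends to infinity, the $J_k$ eventually stay on one side of $0$. The lemma follows.
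\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
(i) We deal with $R_i$ and the right-hand derivative. The other side follows on replacing $f(t)$ by $1-f(1-t)$. The letter $c$ denotes positive constants depending only on $f$. Put
\begin{equation*}
r_n:=|\rho_{\omega|n}|,\qquad \Delta_n:=R_i-f(x_n),\qquad U_n:=r_n\Delta_n^{\alpha_i},\qquad V_n:=r_nQ(x_n,1).
\end{equation*}
Call a digit $i<m$ of the {\em first kind} if $f(t^*)=R_i$ for some $t^*>t_i$, and of the {\em second kind} otherwise. For the second kind, $R_i=f(t_i)$, and there is $\gamma>0$ such that
\begin{equation}
f(t_i+\xi)-R_i\asymp\xi^\gamma\quad(0<\xi\leq1-t_i),\qquad \alpha_i=\max\{0,1-1/\gamma\}.
\label{eq:power}
\end{equation}
Indeed, the left side is positive. If $1\notin A$ or $i+1\notin A$, then $f$ is affine just to the right of $t_i$, and $\gamma=1$. Otherwise $f(t_i+l_{i+1}t)-R_i=d_{i+1}f(t)$ and $f(l_1t)=d_1f(t)$, so $d_1>0$ and $\gamma=\log d_1/\log l_1$.

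Suppose $f'(x)=\pm\infty$. By \eqref{eq:chord}, $\rho_{\omega|n}\to f'(x)$, so $r_nQ(x_n,t)\to+\infty$ uniformly in $t\neq x_n$. In particular, $\Delta_n>0$ for large $n$. For the first kind, $Q(x_n,t^*)\leq\Delta_n/(t^*-t_i)$. For the second kind with $\gamma>1$, \eqref{eq:power} gives $Q(x_n,t_i+c\Delta_n^{1/\gamma})=O(\Delta_n^{\alpha_i})$ for a suitably small $c$. In the remaining cases $U_n=r_n$. Hence $U_n\to\infty$.

Conversely, assume the stated conditions. Then $r_n\to\infty$, so $\omega\in A^\NN$. For large $n$ we have $f(t_{i-1})\leq L_i<R_i\leq f(t_i)$, so $d_i>0$. Thus $\rho_{\omega|n}$ has constant sign, and $r_nQ(x_n,t_i)=V_{n+1}$. We claim that
\begin{equation}
r_nQ(x_n,t)\geq c\min\{U_n,V_{n+1}\},\qquad t_i\leq t\leq1.
\label{eq:right-bound}
\end{equation}
This is trivial for $i=m$. For the first kind it holds because $Q(x_n,t)\geq\Delta_n$. For the second kind, write $t=t_i+\xi$, so that
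\begin{equation*}
Q(x_n,t)\geq\frac{\Delta_n+c\xi^\gamma}{t_i-x_n+\xi}.
\end{equation*}
If $\xi\leq t_i-x_n$, this is at least $Q(x_n,t_i)/2$. Otherwise it is at least $c\Delta_n^{\alpha_i}$, since $\Delta_n+\xi^\gamma\geq\Delta_n^{\alpha_i}\xi$ (by the weighted arithmetic-geometric mean inequality when $\gamma>1$). This proves \eqref{eq:right-bound}.

If $i<m$, then $V_n\geq r_n(1-f(x_n))\geq cU_n$, because $1-f(x_n)\geq\Delta_n$ for the first kind and $1-f(x_n)\geq1-R_i>0$ for the second. If $i=m$, then $V_n=V_{n+1}$. As $\omega$ does not end in $m^\infty$, it follows that $V_n\to\infty$. By \eqref{eq:scaling} and \eqref{eq:right-bound}, the right-hand derivative is infinite, with the sign of $\rho_{\omega|n}$.

(ii) A one-sided derivative at $x$ is finite unless $d_wd_id_{i+1}d_1d_m\neq0$, so assume this. Difference quotients to the right of $x$ are $\rho_w\rho_{i+1}$ times those at $0$. Those to the left are $\rho_w\rho_i$ times those at $1$. Now $Q(0,l_1^nt)=\rho_1^nQ(0,t)$ and $Q(0,1)=1$. So the derivative at $0$ is infinite exactly when $\rho_1>1$ and $f>0$ on $(0,1]$, and it is then $+\infty$. The point $1$ is symmetric.
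\end{proof}

\section{Crossing measures and horseshoes}\label{sec:crossing}

In this section we prove the lower bound $s_+$. Let
\begin{equation*}
X:=\{(\omega,\theta)\in A^\NN\times\RR:\theta\mbox{ crosses at }\pi(\omega)\},\qquad \Phi(\omega,\theta):=\big(\sigma\omega,g_{\omega_1}^{-1}(\theta)\big).
\end{equation*}
The set $X$ is closed, and $\Phi(X)\subset X$ by \eqref{eq:scaling}. A crossing line may touch the graph again, or nearly do so. We measure this by the {\em margin}
\begin{equation*}
M(\omega,\theta):=\min\{|f_\theta(y)-f_\theta(\pi(\omega))|:y\in E_{\omega_1}\}.
\end{equation*}
Let $d_{\min}$ and $d_{\max}$ be the extreme values of $|d_i|$ for $i\in A$. Since $f$ is not affine, $\eta:=\inf_\theta\osc(f_\theta;[0,1])>0$, where $\osc$ denotes oscillation. By \eqref{eq:scaling},
\begin{equation}
\osc(f_\theta;I_w)\geq\eta|d_w|\qquad\mbox{for all $\theta$ and $w$}.
\label{eq:osc}
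\end{equation}
Call $w\in A^j$ {\em critical for $\theta$} if some $\omega$ beginning with $w$ satisfies $(\omega,\theta)\in X$ and $M(\omega,\theta)\leq\eta|d_w|/2$. The following count replaces the lexicographic theory of unique expansions.

\begin{lemma}\label{lem:count}
There is a constant $C$ such that, for all $\theta\in\RR$ and $j\in\NN$, at most $Cj$ words of length $j$ are critical for $\theta$.
\end{lemma}

\begin{proof}
Choose a witness $\omega$ for each critical word. Sort the words into at most $4m$ classes according to the first digit $i$, the direction of the crossing, and the side of $I_i$ on which the margin is attained. By symmetry, it suffices to consider a class in which $Q(\pi(\omega),\cdot)\geq\theta$ and $M(\omega,\theta)=f_\theta(\pi(\omega))-L$, where $L:=\max_{[0,t_{i-1}]}f_\theta$.

List its words from left to right as $w^1,\dots,w^r$, with witness points $z^1\leq\dots\leq z^r$. For $1<k<r$ we have $I_{w^k}\subset[z^{k-1},z^{k+1}]$, and on this interval the crossing property gives
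\begin{equation*}
L\leq f_\theta(z^{k-1})\leq f_\theta\leq f_\theta(z^{k+1})\leq L+\eta|d_{w^{k+1}}|/2.
\end{equation*}
By \eqref{eq:osc}, $|d_{w^{k+1}}|\geq2|d_{w^k}|$. Hence $2^{r-2}\leq d_{\min}^{-j}$.
\end{proof}

For $\omega\in A^\ZZ$, write $M_k(\omega):=M(\omega_{k+1}\omega_{k+2}\dots,\Theta(\sigma^k\omega))$.

\begin{lemma}\label{lem:tempered}
Let $\mu$ be a crossing measure with $h:=h(\mu)>0$. Then, for $\mu$-almost every $\omega$,
\begin{equation}
\inf_{k\in\ZZ}e^{\eps|k|}M_k(\omega)>0\qquad\mbox{for every $\eps>0$},
\label{eq:tempered}
\end{equation}
and $\pi(\omega)\in\DD_\infty(f)$.
\end{lemma}

\begin{proof}
Let $q_j(\omega)$ be the conditional probability of the block $\omega_1\dots\omega_j$ given the past $(\omega_k)_{k\leq0}$. Then $q_j=\prod_{k=0}^{j-1}q_1\circ\sigma^k$ and $\int-\log q_1\,d\mu=h$. Put
\begin{equation*}
Z_j:=\{\omega:\ \omega|j\mbox{ is critical for }\Theta(\omega),\ \ q_j(\omega)\leq e^{-jh/2}\}.
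\end{equation*}
This set is measurable, as the slopes for which a given word is critical form a closed set. Since $\Theta$ depends only on the past, Lemma \ref{lem:count} gives $\mu(Z_j)\leq Cje^{-jh/2}$.

Fix $\delta>0$ and let $j(k):=\lceil\delta|k|\rceil$. By the Borel--Cantelli lemma, almost surely $\sigma^k\omega\notin Z_{j(k)}$ for large $|k|$. By the ergodic theorem for $\sigma$ and $\sigma^{-1}$, almost surely
\begin{equation*}
-\log q_{j(k)}(\sigma^k\omega)=j(k)h+o(|k|),\qquad |k|\to\infty.
\end{equation*}
So for large $|k|$ the word $\omega_{k+1}\dots\omega_{k+j(k)}$ is not critical for $\Theta(\sigma^k\omega)$, and therefore $M_k(\omega)>\eta d_{\min}^{j(k)}/2$. In particular $M_k=0$ only finitely often, and by Poincar\'e recurrence it almost surely never happens. Letting $\delta\downarrow0$ along a sequence gives \eqref{eq:tempered}.

Since all margins are positive, $x:=\pi(\omega)\notin\TT$. The distance from $\Theta(\sigma^n\omega)$ to $J(x_n,\omega_{n+1})$ is at least $M_n$. Hence the distance from $\Theta(\omega)$ to $g_{\omega|n}(J(x_n,\omega_{n+1}))$ is at least $|\rho_{\omega|n}|M_n$, which tends to infinity because $\chi(\mu)>0$. Now apply Lemma \ref{lem:criterion}.
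\end{proof}

Call a nonempty set $W\subset A^n$ a {\em horseshoe} if there are a common prefix $u$ of its words and a nondegenerate compact interval $B$ such that, for every $w\in W$,
\begin{enumerate}
\item[(H1)] $I_{wu}\cap E_w=\emptyset$, and $J(z,w)\cap B=\emptyset$ for all $z\in I_{wu}$;
\item[(H2)] $B$ lies in the interior of $g_w(B)$.
\end{enumerate}
By compactness, a horseshoe remains one after a small change of the parameters. Moreover,
\begin{equation}
\pi(W^\NN)\subset\DD_\infty(f).
\label{eq:horseshoe}
\end{equation}
Indeed, by (H2) the maps $g_w$ are expanding, and there is $\delta>0$ such that each $g_w(B)$ contains the $\delta$-neighborhood of $B$. So $g_{w_1\dots w_k}(B)$ contains the $k\delta$-neighborhood of $B$. By (H1), it is disjoint from the interval $J_k$ of Lemma \ref{lem:criterion}.

\begin{proposition}\label{prop:horseshoe}
If $0<s<s_+$, there is a horseshoe $W$ with $\sum_{w\in W}l_w^s>1$.
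\end{proposition}

\begin{proof}
Take a crossing measure $\mu$ with $h(\mu)>s\lambda(\mu)$, and let $0<\eps<\min\{\chi(\mu),-\log d_{\max}\}$. By Lemma \ref{lem:tempered} and the theorems of Birkhoff, Shannon--McMillan--Breiman and Egorov, there are $\kappa>0$ and a set $P$ of positive measure on which $\Theta(\omega)$ crosses at $\pi(\omega)$,
\begin{equation*}
M_k\geq\kappa e^{-\eps|k|}\quad(k\in\ZZ),\qquad |\rho_{\omega|k}|\geq\kappa e^{\eps k}\quad(k\geq0),
\end{equation*}
and $\mu[\omega|n]/l_{\omega|n}^s\to0$ uniformly. Here $[w]$ denotes the cylinder of $w$.

Put $\delta:=\kappa^2/9$. Shrinking $P$, we may assume that $|\Theta-\theta_*|\leq\delta$ on $P$ for some $\theta_*$. Let $B:=[\theta_*-2\delta,\theta_*+2\delta]$. Shrinking $P$ again, we may assume that $P\subset[u]$, where $u$ is so long that $\osc(f_\theta;I_u)\leq\kappa/3$ for all $\theta\in B$. Define
\begin{equation*}
W:=\{\omega|n:\omega\in P\cap\sigma^{-n}P\}.
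\end{equation*}
By ergodicity, $\mu(P\cap\sigma^{-n}P)\geq\mu(P)^2/2$ for infinitely many $n$. For large such $n$, the words of $W$ begin with $u$ and $\sum_{w\in W}l_w^s>1$.

Let $\omega\in P\cap\sigma^{-n}P$, $w:=\omega|n$, $x:=\pi(\omega)$ and $\theta_k:=\Theta(\sigma^k\omega)$. Since $g_w(\theta_n)=\theta_0$, the interval $g_w(B)$ contains all points within $|\rho_w|\delta$ of $\theta_0$. This gives (H2) once $\kappa e^{\eps n}>3$.

To check (H1), take $z\in I_{wu}$ and $\theta'\in B$, and put $z_k:=S_{\omega|k}^{-1}(z)$ and $\theta_k':=g_{\omega|k}^{-1}(\theta')$. Let $0\leq k<n$. Using first $\omega\in P$ and then $\sigma^n\omega\in P$, we get
\begin{gather*}
|\theta_k'-\theta_k|\leq\frac{3\delta}{\kappa e^{\eps k}}=\frac\kappa3e^{-\eps k}\leq\frac{M_k}3,\\
|f_{\theta_k}(z_k)-f_{\theta_k}(x_k)|\leq d_{\max}^{n-k}\osc(f_{\theta_n};I_u)\leq\frac\kappa3e^{-\eps(n-k)}\leq\frac{M_k}3.
\end{gather*}
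So for $y\in E_{\omega_{k+1}}$, the numbers $f_{\theta_k'}(y)-f_{\theta_k'}(z_k)$ and $f_{\theta_k}(y)-f_{\theta_k}(x_k)$ differ by at most $2M_k/3$. Hence they are nonzero and have the same sign. By \eqref{eq:scaling} and \eqref{eq:layers}, the same is true of $f_{\theta'}(y)-f_{\theta'}(z)$ and $f_{\theta_0}(y)-f_{\theta_0}(x)$ for all $y\in E_w$. It follows that $z,x\notin E_w$, and that $Q(z,y)-\theta'$ has the sign of $Q(x,y)-\theta_0$. As $\theta_0$ crosses at $x$, this sign does not depend on $y$ or $\theta'$. This proves (H1).
\end{proof}

\section{Frequency of digits and drift}\label{sec:drift}

To obtain the lower bound $s_0$, we construct points along which $\rho_{\omega|n}$ stays bounded while the slopes grow linearly.

\begin{lemma}\label{lem:blocks}
Suppose $f$ has drift and $0<s<s_0$. After replacing $f$ by $-f$ if necessary, there are a finite prefix-free set $W$ of words, each containing two different digits, and a possibly empty word $e$ with $0<\rho_e\leq1$, such that $\sum_{w\in W}l_{we}^s>1$ and
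\begin{equation*}
1\leq\rho_w\leq1/\rho_e,\qquad g_w(0)>0,\qquad g_{we}(0)>0\qquad(w\in W).
\end{equation*}
\end{lemma}

\begin{proof}
Replacing $f$ by $-f$ changes the sign of every $g_w(0)$. So it suffices to make the sum exceed $2$, and to make $g_w(0)$ and $g_{we}(0)$ nonzero with a common sign that may depend on $w$. We then keep the heavier of the two sign classes.

Assume (D1), and choose $i,j\in A$ with $|\rho_i|<1<|\rho_j|$. Some $g_q$, $q\in A$, moves the unique fixed point of $g_j$. It therefore does not commute with $g_j$, and $g_{qj}-g_{jq}$ is a nonzero constant $\Gamma$. Let $e$ be an even power of the digit $i$ with $\rho_e\leq\rho_j^{-2}$, and fix $k$ with $|\rho_j^k\Gamma|>2\rho_j^2|g_e(0)|$.

Let $p$ attain the maximum defining $s_0$. Let $V_n$ be the set of words over $A$ in which each digit $\nu$ occurs exactly $\lfloor np_\nu\rfloor$ times. By Stirling's formula, $\sum_{v\in V_n}l_v^s\to\infty$. All $v\in V_n$ have the same $\rho_v$, and $\log|\rho_v|$ is bounded in $n$. Hence there is a word $r$, of length bounded in $n$, such that all the words
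\begin{equation*}
w=j^k\,qj\,v\,r\qquad\mbox{and}\qquad w=j^k\,jq\,v\,r\qquad(v\in V_n)
\end{equation*}
satisfy $1\leq\rho_w\leq\rho_j^2$. (If the product is negative, first append a digit with negative ratio. Then append $ii$ until the product is below $1$, and $jj$ until it is at least $1$.) For given $v$, the two values of $g_w(0)$ differ by $\rho_j^k\Gamma$. So one of the two words satisfies
\begin{equation*}
|g_w(0)|>\rho_j^2|g_e(0)|\geq|g_{we}(0)-g_w(0)|.
\end{equation*}
Select this word for each $v$, and take $n$ large.

If (D1) fails, then (D2) holds. So $f$ is sheared, and the numbers $\log|\rho_i|$, $i\in A$, do not take both signs. Thus $\sum_{i\in N}l_i^{s_0}=1$, where $N$ is the set of neutral digits. Since $s_0>0$, there are distinct $i,j\in N$. By (D2), the neutral maps include a nonzero translation or two different reflections, so some composition of them is a nonzero translation. For each $v\in N^n$ we can therefore choose $r$ of bounded length such that $g_w$ is a nonzero translation for $w:=v\,ij\,r$. Take $e$ empty and $n$ large.
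\end{proof}

\begin{proposition}\label{prop:drift}
If $f$ has drift and $0<s<s_0$, then $\DD_\infty(f)$ contains a set $\pi(W_*^\NN)$ of dimension greater than $s$, with $W_*$ finite.
\end{proposition}

\begin{proof}
Take $W$ and $e$ from Lemma \ref{lem:blocks}. Given $w_1,\dots,w_k\in W$, define successively $v_j:=w_je$ if $\rho_{v_1\dots v_{j-1}w_j}>1/\rho_e$, and $v_j:=w_j$ otherwise. By induction,
\begin{equation*}
1\leq\rho_{v_1\dots v_j}\leq1/\rho_e,\qquad g_{v_1\dots v_j}(0)\geq cj,
\end{equation*}
where $c>0$ is the least of the numbers $g_w(0)$ and $g_{we}(0)$. The words $v_1\dots v_k$ form a prefix-free set $W_*$ with $\sum_{v\in W_*}l_v^s\geq(\sum_{w\in W}l_{we}^s)^k>1$.

The intervals $I_w$, $w\in W$, lie in $(0,1)$. Hence there is $C$, independent of $k$, such that $J(z,v)\subset[-C,C]$ whenever $v\in W\cup We$ and $z\in I_{vw}$ for some $w\in W$. Each $g_{v_1\dots v_j}$, $0\leq j<k$, maps $[-C,C]$ into $H:=[-C/\rho_e,\infty)$. Choose $k$ with $ck\geq1+C/\rho_e^2$. Then $g_v(\theta)\geq\theta+1$ for all $v\in W_*$ and $\theta\in H$.

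Now apply Lemma \ref{lem:criterion} to a sequence in $W_*^\NN$, cut into the short words $v_j$. The intervals that occur after $n$ complete words of $W_*$ lie in $n+H$. So the derivative is $+\infty$.
\end{proof}

\section{The size of $\DD_\infty(f)$}\label{sec:size}

We start with a version of Bowen's estimate \cite{Bowen}, and include its short proof.

\begin{lemma}\label{lem:bowen}
Let $Z\subset A^\NN$ and $s\geq0$. Suppose that for each $\omega\in Z$ the measures $n^{-1}\sum_{k<n}\delta_{\sigma^k\omega}$ have a weak limit point $\mu$ with $h(\mu)\leq s\lambda(\mu)$. Then $\dim_H\pi(Z)\leq s$.
\end{lemma}

\begin{proof}
Let $s'>s$, and take $\omega$ and $\mu$ as stated. Entropy is the limit of the conditional entropies of one digit given the preceding $k$. So for some $k$ there is a $k$-step Markov measure $P$, with uniform initial distribution and positive rational transition probabilities, such that
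\begin{equation*}
\int-\log P(\xi_{k+1}\mid\xi_1\dots\xi_k)\,d\mu(\xi)<s'\lambda(\mu).
\end{equation*}
Hence $P[\omega|n]\geq l_{\omega|n}^{s'}$ for infinitely many $n$. For fixed $P$, the sequences with this property can be covered by disjoint, arbitrarily small cylinders $[w]$ with $\sum l_w^{s'}\leq1$. There are only countably many choices of $P$.
\end{proof}

The slopes along an orbit of $\Phi$ may be unbounded, so we compactify. Extend $\Phi$ continuously to $A^\NN\times(\RR\cup\{\infty\})$, and let $\hat X:=X\cup(A^\NN\times\{\infty\})$, a compact set. The function
\begin{equation*}
\psi(\omega,\theta):=\log\frac{1+|g_{\omega_1}^{-1}(\theta)|}{1+|\theta|},\qquad \psi(\omega,\infty):=-\log|\rho_{\omega_1}|,
\end{equation*}
is continuous. For a $\Phi$-invariant probability measure $\nu$ on $\hat X$, let $h(\nu)$, $\lambda(\nu)$ and $\chi(\nu)$ refer to its projection on $A^\NN$. On $X$ the ergodic sums of $\psi$ telescope, so its bounded ergodic averages tend to $0$ in measure. Thus
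\begin{equation}
\int_X\psi\,d\nu=0.
\label{eq:coboundary}
\end{equation}

A crossing measure lifts, through $\omega\mapsto(\omega_1\omega_2\dots,\Theta(\omega))$, to an invariant measure on $X$. Conversely, every ergodic $\nu$ on $X$ with $\chi(\nu)>0$ is such a lift. To see this, extend $\nu$ to a stationary sequence $(\omega_k,\theta_k)_{k\in\ZZ}$ with $\theta_k=g_{\omega_k}^{-1}(\theta_{k-1})$. Then $\theta_0$ differs from the $n$th partial sum of $\Theta(\omega)$ by $\theta_{-n}/(\rho_{\omega_{1-n}}\cdots\rho_{\omega_0})$. This tends to $0$ in probability, so $\theta_0=\Theta(\omega)$.

\begin{lemma}\label{lem:limit}
If $\nu$ is an invariant probability measure on $\hat X$ with $\chi(\nu)\geq0$ and $\int\psi\,d\nu\geq0$, then $h(\nu)\leq\max\{s_0,s_+\}\lambda(\nu)$.
\end{lemma}

\begin{proof}
The functional $G:=h-\max\{s_0,s_+\}\lambda$ is affine and respects ergodic decomposition. Since the entropy of a measure is at most that of its first digit, $G\leq0$ whenever $\chi=0$. Suppose $G(\nu)>0$, so that $\chi(\nu)>0$. Then $G(\nu')\leq0$ for every invariant $\nu'$ with $\chi(\nu')\leq0$. Otherwise a convex combination of $\nu$ and $\nu'$ would have $\chi=0$ and $G>0$.

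By \eqref{eq:coboundary}, the normalized restriction of $\nu$ to $A^\NN\times\{\infty\}$, if it exists, has $\chi\leq0$. So it has $G\leq0$. Each ergodic component of $\nu$ on $X$ either has $\chi\leq0$ or is the lift of a crossing measure, and again has $G\leq0$. Hence $G(\nu)\leq0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $Z$ be the set of $\omega\in A^\NN$ such that $\pi(\omega)$ is a point of increase or decrease and $\limsup n^{-1}\log|\rho_{\omega|n}|\geq0$. Then $\DD_\infty(f)\subset\pi(Z)$ and $\dim_H\pi(Z)\leq\max\{s_0,s_+\}$.
\end{proposition}

\begin{proof}
The chord slopes in \eqref{eq:chord} are $O(\sum_{k=0}^n|\rho_{\omega|k}|)$, which gives the inclusion. Let $\omega\in Z$. By \eqref{eq:scaling}, $\Phi^n(\omega,0)\in X$ for large $n$. Therefore the measures $n^{-1}\sum_{k<n}\delta_{\Phi^k(\omega,0)}$ have an invariant limit point $\nu$ on $\hat X$ with $\chi(\nu)\geq0$. The ergodic sums of $\psi$ along this orbit equal $\log(1+|g_{\omega|n}^{-1}(0)|)\geq0$, so $\int\psi\,d\nu\geq0$. Apply Lemmas \ref{lem:limit} and \ref{lem:bowen}.
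\end{proof}

For shear-free functions the term $s_0$ has to be removed, and we argue directly with words.

\begin{proposition}\label{prop:shear-free}
If $f$ is shear-free, then $\dim_H\DD_\infty(f)\leq s_+$.
\end{proposition}

\begin{proof}
We may assume that $f$ is normalized, so that $\Theta=0$. Deleting a finite prefix and using countable stability, it is enough to consider the points $x=\pi(\omega)\notin\TT$ for which all $\rho_{\omega_n}$ are positive, $\rho_{\omega|n}\to\infty$, and $Q(x,y)>0$ for all $y\neq x$. For these, $(\sigma^k\omega,0)\in X$ for all $k\geq0$. Call $n$ {\em $N$-good} if none of the words $\omega_{k+1}\dots\omega_{n+N}$, $0\leq k<n$, is critical for the slope $0$.

Suppose first that for each $N$ only finitely many $n$ are $N$-good. Given $s>0$, choose $N$ with $\sum_{j>N}Cj(\max_il_i)^{js}<1$, where $C$ is as in Lemma \ref{lem:count}. Removing critical suffixes repeatedly, we find $n_0$ such that every prefix of $\omega$ consists of a word of length at most $n_0$ followed by critical words of length greater than $N$. For fixed $n_0$, the sum of $l_w^s$ over all words of this form is finite. So the points in question form a set of dimension $0$.

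Suppose next that for some $N$ infinitely many $n$ are $N$-good. For such $n$ we have $M(\sigma^k\omega,0)>\eta\,d_{\omega_{k+1}\dots\omega_{n+N}}/2$ for all $k<n$. By \eqref{eq:layers},
\begin{equation*}
|f(y)-f(x)|>\tfrac12\eta\,d_{\min}^N\,d_{\omega|n},\qquad y\in E_{\omega|n}.
\end{equation*}
There is a word $u$ with $\osc(f;I_u)<\eta d_{\min}^N/2$ such that $\sigma^n\omega$ begins with $u$ for infinitely many of these $n$, say $n_1<n_2<\cdots$. For $n=n_j$, $z\in I_{(\omega|n)u}$ and $y\in E_{\omega|n}$, the difference $f(y)-f(z)$ is nonzero and has the sign of $f(y)-f(x)$. Hence $z\notin E_{\omega|n}$ and $Q(z,y)>0$.

Let $\mathcal W_u$ be the set of words $w$ beginning with $u$ such that $\rho_w>1$, $I_{wu}\cap E_w=\emptyset$, and $Q>0$ on $I_{wu}\times E_w$. By \eqref{eq:scaling}, we have shown that $\omega_{n_1+1}\dots\omega_{n_j}\in\mathcal W_u$ for all large $j$. As there are countably many choices of $u$ and $\omega|n_1$, it remains to prove that
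\begin{equation}
\sum_{w\in\mathcal W_u}l_w^s<\infty\qquad\mbox{for all $s>s_+$}.
\label{eq:summable}
\end{equation}
Suppose $W:=\mathcal W_u\cap A^n$ is nonempty, and let $\sum_{w\in W}l_w^\tau=1$. The slope $0$ crosses at every point of $\pi(W^\NN)$. Take the Bernoulli measure on $W^\ZZ$ with weights $l_w^\tau$, and average it over $n$ shifts. The result is a crossing measure with $h/\lambda=\tau$. Thus $\tau\leq s_+$, so $\sum_{w\in W}l_w^{s_+}\leq1$. Since this holds for every $n$, \eqref{eq:summable} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from \eqref{eq:horseshoe} and Propositions \ref{prop:horseshoe} and \ref{prop:upper}. Adding Proposition \ref{prop:drift} gives (ii). In (iii), the shear-free case is Proposition \ref{prop:shear-free}, so let $f$ be sheared. As (D1) fails, there are two possibilities.

If $|\rho_i|\geq1$ for all $i\in A$, then at most one digit is neutral, since $f$ is not exceptional. So $s_0=0$ and (i) applies.

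If $|\rho_i|\leq1$ for all $i$, then, since (D2) fails, we can subtract a linear function to make $c_i=0$ for all neutral $i$. The chord slopes in \eqref{eq:chord} are then bounded by a convergent geometric series. So $\DD_\infty(f)=\emptyset$, and $s_+=0$.

The final assertion holds because both lower bounds were obtained from self-similar sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuity}]
Let $f^k\to f$ within one of the two sets. Horseshoes persist under small perturbations, so $\liminf\dim_H\DD_\infty(f^k)\geq s_+(f)$.

Next, let $\nu_k$ be the lift of a crossing measure of $f^k$, and let $\nu$ be a weak limit point of $(\nu_k)$. The maps $\Phi$ and $\psi$ depend continuously on the parameters, and crossing is a closed condition. Hence $\nu$ is an invariant measure on the set $\hat X$ of $f$. It satisfies $\chi(\nu)\geq0$ and, by \eqref{eq:coboundary} applied to $\nu_k$, $\int\psi\,d\nu=0$. Entropy is upper semicontinuous on the full shift, so Lemma \ref{lem:limit} yields
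\begin{equation*}
\limsup s_+(f^k)\leq\max\{s_0(f),s_+(f)\}.
\end{equation*}

In case (i), either the $\log|\rho_i|$ have a common sign and $s_0=0$ near $f$, or (D1) holds near $f$. In the latter case $s_0$ is continuous, because the hyperplane defining it meets the interior of the simplex. Either way the dimension equals $\max\{s_0,s_+\}$ near $f$, and continuity follows.

In case (ii) we may normalize all the functions. Then $\nu$ is carried by $X\cap\{\theta=0\}$. Since $f(0)<f(1)$, no point $x$ satisfies $Q(x,\cdot)\leq0$. So by \eqref{eq:scaling}, only digits with $\rho_i>0$, and hence $\rho_i>1$, occur in this set. All ergodic components of $\nu$ are therefore lifts of crossing measures, and $\limsup s_+(f^k)\leq s_+(f)$. Theorem \ref{thm:main}(iii) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
Let $\mu_L$ be the Bernoulli measure with weights $l_i$. It projects to Lebesgue measure, and $\chi(\mu_L)=\sum l_i\log|\rho_i|$. Every invariant measure has $h\leq\lambda$, with equality only for $\mu_L$.

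(i) If $\mu$ is a crossing measure, some convex combination of $\mu$ and $\mu_L$ has $\chi=0$, and its ratio $h/\lambda$ is at least that of $\mu$. Hence $s_+\leq s_0$.

(ii) If $f$ has drift and $\chi(\mu_L)=0$, the dimension is $s_0=1$. Conversely, let the dimension be $1$, and suppose $\chi(\mu_L)\neq0$. Then $s_0<1$, so $s_+=1$. Lifts of crossing measures with $h/\lambda\to1$ have a limit point $\nu$ that projects to $\mu_L$ and satisfies $\chi(\nu)\geq0$ and $\int\psi\,d\nu=0$. So $\chi(\mu_L)>0$. By ergodicity, the part of $\nu$ at infinity projects to a multiple of $\mu_L$, and \eqref{eq:coboundary} forces it to vanish. Thus $\mu_L$ is a crossing measure, and by Lemma \ref{lem:tempered}, $f'$ is infinite almost everywhere. This is impossible, since the points of infinite derivative of any function form a null set \cite[Chapter IX]{Saks}.

Hence $\chi(\mu_L)=0$, so the $\log|\rho_i|$ take both signs or all vanish. If $f$ had no drift, it would be shear-free in both cases, and normalizing would give $\sum d_i=1$. By \eqref{eq:chord}, a digit with $d_i<0$ would occur only finitely often at each point of $\DD_\infty(f)$. As the dimension is $1$, all $d_i$ would be positive. Jensen's inequality would then give $d_i=l_i$ for all $i$, making $f$ affine.

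(iii) Here $s_0=0$, and the set $\pi(Z)$ of Proposition \ref{prop:upper} consists of all points of increase or decrease.
\end{proof}

\section{The case of exceptional $f$}\label{sec:exceptional}

In the example below, long blocks of neutral digits can be chosen freely. The slope can grow only during excursions between these blocks, and each excursion must be longer than the last.

\begin{proof}[Proof of Proposition \ref{prop:exceptional}]
Let $m=11$ and $\eps:=10^{-3}$, and take the data
\begin{equation*}
\begin{array}{c|cccccccccccc}
t_i&0&.01&.2&.21&.3&.4&.5&.6&.7&.8&.9&1\\ \hline
f(t_i)&0&.1&.2&.3+\frac{\eps}{100}&.2&.515&.5&.6&.815&.8&.9&1
\end{array}
\end{equation*}
Denote the digits of $[0,.01]$, $[.2,.21]$, $[.5,.6]$ and $[.8,.9]$ by $\mathsf b,\mathsf u,\mathsf p,\mathsf q$, respectively. Let $d_i=1/10$ for these four digits and $d_i=0$ otherwise. Then $0\leq f\leq1$, and
\begin{equation*}
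g_{\mathsf b}(\theta)=10\theta,\qquad g_{\mathsf u}(\theta)=10\theta+\eps,\qquad g_{\mathsf p}=g_{\mathsf q}=\mathrm{id}.
\end{equation*}
So $f$ is exceptional and $s_0=\log_{10}2$.

For a word $w$ over $A$, write $g_w(\theta)=\rho_w(\theta+\tau_w)$. We have $\tau_{w\mathsf b}=\tau_w/10$ and $\tau_{w\mathsf u}=(\tau_w+\eps)/10$, while neutral digits leave $\tau_w$ unchanged. Hence $0\leq\tau_w\leq\eps/9$. If $w$ ends in $\mathsf u\mathsf b^kv$ with $v$ a word over $\{\mathsf p,\mathsf q\}$, then
\begin{equation}
10^{-k}\eps/10\leq\tau_w\leq10^{-k}\eps/9.
\label{eq:tau}
\end{equation}
For $z=\pi(\omega)\notin\TT$ with $\omega\in A^\NN$, put $K(z):=\min J(z,\omega_1)$. The table gives three facts.
\begin{enumerate}[(a)]
\item If $\omega$ begins with $\mathsf{pb}$ or $\mathsf{qb}$, then $K(z)<-.04$. Indeed, $f(z)\leq.51$ or $f(z)\leq.81$, respectively, and we compare with the node $.4$ or $.7$.
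\item If $\omega$ begins with $\mathsf u\mathsf b^ki$, where $k\geq0$ and $i\neq\mathsf b$, then $f(z)-.2$ lies between $.02\cdot10^{-k}$ and $.11\cdot10^{-k}$. Hence $K(z)=Q(z,.3)$ lies between $-2\cdot10^{-k}$ and $-.2\cdot10^{-k}$.
\item In all other cases, $K(z)\geq0$.
\end{enumerate}

Let $x=\pi(\omega)\in\DD_\infty(f)$. No two digits of $A$ are adjacent, so $x\notin\TT$; in particular, $\omega$ does not end in $\mathsf b^\infty$. By \eqref{eq:chord}, $f'(x)=+\infty$ and infinitely many digits are $\mathsf b$ or $\mathsf u$. Moreover, $\tau_{\omega|n}+K(x_n)>0$ for large $n$. By (a), $\mathsf{pb}$ and $\mathsf{qb}$ occur only finitely often. So $\mathsf u$ occurs infinitely often, and a tail of $\omega$ has the form
\begin{equation}
\mathsf u\mathsf b^{k_1}v_1\,\mathsf u\mathsf b^{k_2}v_2\cdots,
\label{eq:form}
\end{equation}
where $k_j\geq0$ and the $v_j$ are possibly empty words over $\{\mathsf p,\mathsf q\}$. By (b) and \eqref{eq:tau}, $.2\cdot10^{-k_{j+1}}<10^{-k_j}\eps/9$ for large $j$, so $k_{j+1}>k_j$. Thus $\omega$ is not recurrent. By Poincar\'e recurrence, $\pi^{-1}(\DD_\infty(f))$ is null for every invariant probability measure. Lemma \ref{lem:tempered} now gives $s_+=0$.

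Conversely, let $\omega$ be any sequence \eqref{eq:form} with $k_j=5j$ and $v_j\in\{\mathsf p,\mathsf q\}^{j^2}$. By (b), (c) and \eqref{eq:tau}, $K(x_n)\geq-\tau_{\omega|n}/2$ for all $n\geq1$. Hence
\begin{equation*}
g_{\omega|n}(K(x_n))\geq\tfrac12g_{\omega|n}(0)\geq\tfrac{\eps}{2}\,\#\{k\leq n:\omega_k=\mathsf u\}\to\infty,
\end{equation*}
and $\pi(\omega)\in\DD_\infty(f)$ by Lemma \ref{lem:criterion}. The free digits have density $1$. Choosing them by fair coin tosses and applying the mass distribution principle gives $\dim_H\DD_\infty(f)\geq\log_{10}2$. Equality follows from Theorem \ref{thm:main}(i).

For the second example, lower $f(.3)$ to $.15$. This does not affect the maps $g_i$, $i\in A$, or statement (a). So a point of $\DD_\infty(f)$ would again have infinitely many digits $\mathsf u$. But now $K(z)\leq-.5$ whenever $\omega_1=\mathsf u$, which is incompatible with $\tau_w\leq\eps/9$. Hence $\DD_\infty(f)=\emptyset$.
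\end{proof}

\end{document}
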